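\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
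\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The volume distribution of nodal domains]{Smoothness of the Volume Distribution\\ of Random Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limiting distribution of the volumes of the nodal domains of random band-limited functions has a $C^\infty$ density, which is strictly positive in the interior of its support. The result holds in every dimension and for every bandwidth, including random spherical harmonics and the random plane wave. It settles the conjectures of Beliaev and Wigman (2018) on the continuity and differentiability of this distribution. The main step is a lower bound for the eigenvalues of the second variation of the volume along solutions of the Helmholtz equation, valid for nodal domains that are very close to being singular.
\end{abstract}

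\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Throughout, $n\ge2$ and $\alpha\in[0,1]$ are fixed, and all Gaussian fields are real and centered.}

\subsection{Overview and motivation}
A \emph{nodal domain} of a function is a connected component of the set where it does not vanish. This paper determines the regularity of the law governing the volume of a typical nodal domain of a random wave.

Let $\mathcal M$ be a closed Riemannian manifold of dimension $n$, with an orthonormal basis of eigenfunctions $\Delta\phi_j+t_j^2\phi_j=0$. The \emph{random band-limited function} is
\[
f_T=\sum_{\alpha T\le t_j\le T}c_j\phi_j,
\]
where the $c_j$ are independent standard Gaussian variables. For $\alpha=1$ the sum is taken, as in \cite{BW}, over a window whose width tends to infinity and is $o(T)$. Random spherical harmonics of degree $T$ on $\mathbb S^2$ are also included in the case $n=2$, $\alpha=1$. We write $\NN(f_T)$ for the number of nodal domains, and $\NN(f_T;t)$ for the number of those with volume at most $t/T^n$.

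At scale $1/T$ the function $f_T$ converges to the Gaussian field $F$ on $\R^n$ with covariance
\[
\E[F(x)F(y)]=\int e^{i\xi\cdot(x-y)}\,\nu(d\xi),
\]
where $\nu$ is the uniform probability measure on $A_\alpha=\{\alpha\le|\xi|\le1\}$. For $\alpha=1$ this is Berry's monochromatic wave, which solves $\Delta F+F=0$. Let $\NN(F;t,R)$ count the nodal domains of $F$ that lie in the ball $B_R$ and have volume at most $t$. Set $t_*=0$ if $\alpha<1$. If $\alpha=1$, let $t_*$ be the volume of the ball whose first Dirichlet eigenvalue is $1$; by the Faber--Krahn inequality no nodal domain of $F$ is smaller. Answering a question of Sarnak, Beliaev and Wigman proved the following.

\begin{theorem}[Sections 1 and 3 of \cite{BW}]\label{t:BW}
There is a non-decreasing function $\Psi=\Psi_{n,\alpha}$ such that
\begin{equation}\label{e:defPsi}
\lim_{R\to\infty}\frac{\E\,\NN(F;t,R)}{|B_R|}=c_{n,\alpha}\Psi(t),
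\end{equation}
where $c_{n,\alpha}\in(0,\infty)$ is the Nazarov--Sodin constant, that is, the value of the same limit for $t=\infty$. At each continuity point $t$ of $\Psi$, the ratio $\NN(f_T;t)/\NN(f_T)$ converges to $\Psi(t)$ in $L^1(\PP)$. Moreover, $\Psi$ vanishes below $t_*$ and is strictly increasing on $(t_*,\infty)$.
\end{theorem}

This statement allows $\Psi$ to have jumps. Two conjectures in \cite[Section 1]{BW}, one for spherical harmonics and one for general $(n,\alpha)$, assert that the following questions have a positive answer.

\smallskip
\noindent\textsc{Problem A.} \textit{Is $\Psi_{n,\alpha}$ continuous? Is it everywhere differentiable, with a strictly positive derivative on $(t_*,\infty)$?}
\smallskip

We prove both conjectures, with differentiability of every order. Let $V(F)\in(0,\infty]$ be the volume of the nodal domain of $F$ containing the origin.

\begin{theorem}\label{t:main}
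For every $n\ge2$ and $\alpha\in[0,1]$, the following holds.
\begin{enumerate}[\rm(i)]
\item The restriction to $(0,\infty)$ of the law of $V(F)$ has a density $f_V\in C^\infty(0,\infty)$.
\item The function $\Psi_{n,\alpha}$ belongs to $C^\infty(0,\infty)$, and $\Psi_{n,\alpha}'(t)=f_V(t)/(c_{n,\alpha}t)$.
\item One has $\Psi_{n,\alpha}'(t)>0$ for every $t>t_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The functional $V$ jumps whenever the domain of the origin merges with a neighbor. Thus the usual smoothness criteria of Malliavin calculus, which require Sobolev regularity, are not available.
\item The case $\alpha=1$ is the hardest. No solution of the Helmholtz equation is positive on the whole boundary of a smooth bounded nodal domain, so no admissible perturbation moves the boundary outwards everywhere. The first variation of $V$ can in fact vanish, as it does at the radial solution. We therefore work with the second variation.
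\item We make no claim about the tail of $\Psi$, for which Bogomolny and Schmit \cite{BS} predicted a power law in the case of the random plane wave.
\end{enumerate}
\end{remark}

\subsection{Related literature}
\begin{itemize}
\item The asymptotic law for the number of nodal domains is due to Nazarov and Sodin \cite{NS09,NS16}. It was refined according to topological type by Sarnak and Wigman \cite{SW}, and according to volume in \cite{BW}. Beliaev, Muirhead and Wigman \cite{BMW} related the mean of $\Psi$ to percolation. We know of no earlier proof that $\Psi_{n,\alpha}$ is continuous, for any $n$ or $\alpha$.
\item Absolute continuity has been studied for a different quantity, the total $(n-1)$-volume of the zero set in a fixed compact region, by Angst and Poly \cite{AP} and by Peccati and Stecconi \cite{PS}. The device of using the second variation where the first one vanishes appears in \cite{PS}, for fields with full support. Here we need it in quantitative form, and for a field constrained by a partial differential equation.
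\item The second variation of $V$ is a Toeplitz form whose symbol is a distribution. Qualitative theorems showing that Toeplitz forms have infinite rank go back to Luecking \cite{Lue}; see \cite{AR} for extensions and \cite{RV} for the Helmholtz equation. We need lower bounds for eigenvalues, and do not use these theorems.
\end{itemize}

\subsection{A first consequence}
\begin{corollary}
As $T\to\infty$,
\[
\E\Big[\sup_{t>0}\Big|\frac{\NN(f_T;t)}{\NN(f_T)}-\Psi(t)\Big|\Big]\longrightarrow0 .
\]
If $\alpha=1$, then $\Psi(t_*+\e)=O(\e^k)$ as $\e\downarrow0$, for every $k$.
\end{corollary}
\begin{proof}
By Theorem \ref{t:main} and formula \eqref{e:bias} below, $\Psi$ is a continuous distribution function. By monotonicity, the supremum is controlled up to any given error by finitely many values of $t$, to which Theorem \ref{t:BW} applies. The second claim holds because $\Psi$ is smooth and vanishes on $(0,t_*)$.
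\end{proof}

\subsection{Main ideas and organization of the paper}
We prove that the localized characteristic function of $V(F)$ decays faster than any power of the frequency $s$. Only events of probability $O(s^{-Q})$, with $Q$ arbitrarily large, may be discarded. Hence nearly singular nodal domains have to be treated.
\begin{enumerate}[(i)]
\item \emph{Variation formulae.} In Section \ref{s:var} we write the second variation at $g$ as a distribution applied to the product $hh'$ of the two perturbations. The same distribution has a definite sign on the functions $g\varphi$ with $\varphi\ge0$.
\item \emph{Few nearly singular points.} Section \ref{s:nondeg} shows that the nearly singular zeros lie in a few tiny balls, and that domains of bounded volume are not too long.
\item \emph{Two constructions for the Helmholtz equation.} In Section \ref{s:helm} we express localized functions through products of localized solutions. Using products of exponential solutions to generate arbitrary functions is an idea of Calder\'on \cite{Cal}. We also prove an interpolation lemma whose cost does not depend on how the nodes cluster.
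\item \emph{Lower bounds for the variations.} Section \ref{s:lower} combines these tools. For $\alpha=1$, it shows that any fixed number of eigenvalues of the second variation have modulus at least $s^{-o(1)}$.
\item \emph{Conclusion.} In Section \ref{s:smooth} we add to the field a small independent copy, as is done in \cite{NS20}. We then integrate only over those of its directions that cannot change the topology. Positivity is proved in Section \ref{s:pos}, by the classical method of stratification into lines \cite{DLS}.
\end{enumerate}

\section{Notations}
\begin{enumerate}[(i)]
\item We write $|E|$ for Lebesgue measure and $dS$ for surface measure. The \emph{spectrum} of a function is the support of its Fourier transform. We fix a Schwartz function $\chi_0\ge0$ with spectrum in $B_{1/2}$ and $\chi_0\ge1$ on $B_1$.
\item The Cameron--Martin space $\HH$ of $F$ consists of the real functions $h(x)=\int e^{i\xi\cdot x}a(\xi)\,\nu(d\xi)$, with norm $\|a\|_{L^2(\nu)}$. Its complexification is $\HH_\C$. All partial derivatives of $h$ are bounded by $\|h\|_\HH$. For Gaussian concentration, Anderson's inequality and supports of Gaussian measures we refer to \cite{Bog}.
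\item We put $\m(g)=|g|+|\nabla g|$. A function \emph{vanishes to order $N$} at a point if all its derivatives of order at most $N$ vanish there. The norm $\|G\|_{C^j(E)}$ is the supremum over $E$ of the ambient derivatives of order at most $j$.
\item If $g$ is smooth and $g(0)\neq0$, then $D(g)$ is the nodal domain containing $0$, and $V(g)=|D(g)|$. We call $g$ \emph{regular} if moreover $D(g)$ is bounded and $\nabla g\ne0$ on $\partial D(g)$.
\item The letter $L$ denotes a large parameter, and
\[
\ell=\log L,\qquad \Lambda=\frac{L}{\ell^3},\qquad J=\lceil\ell^4\rceil,\qquad \rho=e^{-\Lambda/J^3},\qquad
R_L=\begin{cases}L/\sqrt\ell&\text{if }\alpha<1,\\ L^{1-1/n}&\text{if }\alpha=1.\end{cases}
\]
A quantity is \emph{negligible} if it is $O(e^{-cL\sqrt\ell})$. Statements involving $L$ are meant for $L$ large enough. Constants $c,C>0$ and the symbols $O,o$ may depend on $n$, $\alpha$ and on parameters declared to be fixed, but not on $L$ or on the function under consideration.
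\end{enumerate}

\section{The volume of a nodal domain as a differentiable mapping}\label{s:var}

For a regular $g$ with $D=D(g)$, define a measure on $\partial D$ and an operator near $\partial D$ by
\[
d\mu=\frac{dS}{|\nabla g|},\qquad \Y G=-\operatorname{div}\Big(G\,\frac{\nabla g}{|\nabla g|^2}\Big).
\]
Since $g=0$ on $\partial D$, every smooth $\varphi$ satisfies
\begin{equation}\label{e:sign}
\Y(g\varphi)=-\varphi\quad\text{on }\partial D .
\end{equation}

\begin{lemma}[Variation formula]\label{l:var}
Let $g$ be regular and let $u_1,\dots,u_j$ be smooth and real. Then $\tau\mapsto V(g+\sum\tau_iu_i)$ is smooth near $0$, and its mixed derivative at $0$ is
\[
d^j_gV(u_1,\dots,u_j)=\sgn g(0)\int_{\partial D}\Y^{j-1}(u_1\cdots u_j)\,d\mu .
\]
\end{lemma}
\begin{proof}
Since $V(-g)=V(g)$, we may assume $g(0)>0$. Take $\chi\in C_c^\infty$ equal to $1$ near $\overline D$, with $g<0$ on $\operatorname{supp}\chi\setminus\overline D$. Put $g_\tau=g+\sum\tau_iu_i$. For small $\tau$ we have $V(g_\tau)=\int\chi1_{\{g_\tau>0\}}$. Replace the indicator by $H_\e(g_\tau)$, where $H_\e$ is a mollified Heaviside function, and differentiate. Then integrate by parts $j-1$ times, using
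\[
H_\e^{(i+1)}(g_\tau)=\nabla\big(H_\e^{(i)}(g_\tau)\big)\cdot\nabla g_\tau/|\nabla g_\tau|^2 .
\]
By the coarea formula the resulting integrals converge as $\e\to0$, uniformly for small $\tau$, to the stated boundary integrals for $g_\tau$.
\end{proof}

We extend $d^j_gV$ multilinearly to complex functions.

\begin{lemma}[Stability]\label{l:stab}
Let $g,u$ be smooth and real, with $g(0)\ne0$, $u(0)=0$ and $D(g)\subset B_R$. Assume that $\m(g)>0$ and $\m(u)\le\m(g)/4$ on $B_{R+2}$. Then, for $\tau\in[0,1]$, the function $g_\tau=g+\tau u$ is regular and $D(g_\tau)\subset B_{R+1}$.
\end{lemma}
\begin{proof}
On $B_{R+2}$ we have $\m(g_\tau)\ge\frac34\m(g)$. There the vector field $-u\nabla g_\tau/(g_\tau^2+|\nabla g_\tau|^2)$ is smooth, has length less than $1$ and vanishes at $0$. Along its trajectories the derivative of $g_\tau$ equals $ug_\tau^2/(g_\tau^2+|\nabla g_\tau|^2)$, so the sign of $g_\tau$ is preserved. Hence the flow maps $D(g)$ onto $D(g_\tau)$.
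\end{proof}

\begin{lemma}\label{l:area}
Fix $j\ge1$. Let $g$ be regular, with $D=D(g)\subset B_L$ and $\|g\|_{C^{j+1}(B_{2L})}\le L^3$. Let $0<\delta\le1$, and let $E\subset\partial D\cap\{|\nabla g|\ge\delta\}$ be a Borel set. Then
\[
\Big|\int_E\Y^{j-1}G\,d\mu\Big|\le L^C\delta^{-2j}\|G\|_{C^{j-1}(E)},\qquad \mu(B(y,\delta))\ge(\delta/L)^C\quad(y\in E).
\]
\end{lemma}
\begin{proof}
In the ball of radius $c\delta/L^3$ about a point of $E$, the set $\partial D$ is a Lipschitz graph. This gives the second estimate. By a covering argument it also gives $S(E)\le L^C/\delta$. Finally, the coefficients of $\Y^{j-1}$ are at most $L^C\delta^{-2(j-1)}$ on $E$.
\end{proof}

The \emph{outer boundary} $\Sigma$ of $D$ is the boundary of the unbounded component of $\R^n\setminus\overline D$. By the Jordan--Brouwer theorem it is connected. It encloses $D$, and $\diam\Sigma=\diam D$.

\section{Non-degeneracy estimates}\label{s:nondeg}

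By Gaussian concentration,
\begin{equation}\label{e:growth}
\PP\{|F(x)|\le L(1+|x|)\text{ for all }x\}\ge1-e^{-cL^2}.
\end{equation}
We call a real function $g$ \emph{moderate} if $|g(x)|\le2L(1+|x|)$, its spectrum lies in $\overline{B_1}$, and, when $\alpha=1$, it solves $\Delta g+g=0$. Such a $g$ equals its convolution with a fixed Schwartz function, so $\|g\|_{C^j(B_{2L})}\le C_jL^2$.

\begin{definition}\label{d:tame}
Fix $A\ge1$. A moderate and regular function $g$ is \emph{tame} if:
\begin{enumerate}[\rm(T1)]
\item the set $B_L\cap\{\m(g)\le e^{-\Lambda}\}$ is covered by $J$ balls of radius $\rho$, called the \emph{singular balls};
\item $\m(g)\ge e^{-AL}$ on $B_L$;
\item $D(g)\subset B_{R_L}$ and $V(g)\ge1/A$.
\end{enumerate}
\end{definition}

The results of this section will allow us to discard functions that are not tame.

\subsection{Nearly singular zeros are few}

\begin{lemma}\label{l:cov}
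Let $N\le L$ and $r\le1$. If $x_1,\dots,x_N\in B_{2L}$ are at mutual distances at least $r$, then all eigenvalues of the covariance matrix of $(F(x_i),\nabla F(x_i))_{i\le N}$ are at least $(r/L)^{CN^2}$.
\end{lemma}

The proof is given in Appendix \ref{a:cov}.

\begin{lemma}\label{l:few}
Let $N\le L$ and $0<10\sqrt n\,\delta\le r\le1$. The probability that $B_L\cap\{\m(F)\le\delta\}$ contains $N$ points at mutual distances at least $r$ is at most
\[
\delta^N(L/r)^{CN^3}+e^{-cL^2}.
\]
Outside this event, the set is covered by $N$ balls of radius $r$ centered in $B_L$.
\end{lemma}
\begin{proof}
On the event \eqref{e:growth}, such points yield $N$ points of $\delta\mathbb Z^n\cap B_{2L}$, at mutual distances at least $r/2$, where $\m(F)\le CL^2\delta$. There are at most $(CL/\delta)^{nN}$ choices of these points. By Lemma \ref{l:cov}, each choice has probability at most $(CL^2\delta)^{(n+1)N}(L/r)^{CN^3}$. For the last claim, take a maximal $r$-separated subset.
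\end{proof}

Take $N=J$, $r=\rho$ and $\delta=2e^{-\Lambda}$, and note that $J\Lambda\ge L\ell$. We find that, outside an event of negligible probability,
\begin{equation}\label{e:cover}
B_L\cap\{\m(F)\le2e^{-\Lambda}\}\ \text{ is covered by $J$ balls of radius $\rho$.}
\end{equation}

\subsection{Domains of bounded volume are short}

\begin{proposition}\label{p:diam}
For fixed $A$, the probability that $V(F)\le A$ and $D(F)\not\subset B_{R_L/2}$ is negligible. In particular, $D(F)$ is almost surely bounded on the event $\{V(F)<\infty\}$.
\end{proposition}

\begin{proof}
Put $R=R_L/2$ and $D=D(F)$. Suppose that $|D|\le A$ and $D\not\subset B_R$.

\emph{The case $\alpha=1$.} We assume that the event in \eqref{e:growth} and \eqref{e:cover} hold, and reach a contradiction by a growth argument in the manner of Landis \cite{Lan}. The function $v=|F|1_D$ is continuous and satisfies $\Delta v+v\ge0$ weakly. Thus $e^tv(x)$ is subharmonic in $\R^{n+1}$, and for $w\le1$ the value $v(x)$ is at most $C$ times the average of $v$ over $B(x,w)$. Hence there is $c_0\in(0,1)$ such that
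\begin{equation}\label{e:double}
w\le1,\quad |D\cap B(x,w)|\le c_0|B(x,w)|\quad\Longrightarrow\quad\max_{\overline{B(x,w)}}v\ge2v(x).
\end{equation}
Divide $B_R\setminus B_{R/2}$ into a bounded number of concentric shells of width $b\ge cR$, so that one of them, $\mathcal A$, satisfies $|D\cap\mathcal A|\le c_0|B_1|$.

Let $x_0\in D$ be at distance at least $b/4$ from the complement of $\mathcal A$. As long as $B(x_i,1)\subset\mathcal A$, continuity gives $w_i\in(0,1]$ with $|D\cap B(x_i,w_i)|=c_0|B(x_i,w_i)|$. By \eqref{e:double} we can then choose $x_{i+1}\in\overline{B(x_i,w_i)}$ with $v(x_{i+1})\ge2v(x_i)$; in particular $x_{i+1}\in D$. Since $v\le CL^2$ on $B_L$, the process stops after a finite number $N$ of steps.

The union of these $N$ closed balls is connected and has diameter at least $b/5$. By Vitali's lemma, a disjoint subfamily satisfies $\sum w_i\ge cR$. The same subfamily satisfies $\sum w_i^n\le C$, since $|D|\le A$. H\"older's inequality gives $N\ge cR^{n/(n-1)}\ge cL$, and so $|F(x_0)|\le e^{-cL}$.

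Now let $x\in D$ lie in the middle third of $\mathcal A$. If we move from $x$ by a distance $|\nabla F(x)|/(CL^2)\le1$ in the direction of steepest increase of $|F|$, we stay in $D$, and $|F|$ increases by at least $|\nabla F(x)|^2/(2CL^2)$. Therefore $\m(F)(x)\le e^{-cL}\le e^{-\Lambda}$. But $D$ contains an arc of diameter at least $1$ in the middle third of $\mathcal A$. Since $J\rho\to0$, this contradicts \eqref{e:cover}.

\emph{The case $\alpha<1$.} Choose Schwartz functions $\psi_0,\dots,\psi_n\in\HH$ whose first jets at $0$ form the standard basis of $\R^{n+1}$. If the points $x_i$ are at mutual distances at least a large constant $d_0$, then $h=\sum a_{ij}\psi_j(\cdot-x_i)$ has norm at most $C|a|$, and its jets at the $x_i$ have scalar product at least $|a|^2/2$ with $a$. Consequently the covariance matrix of $(F(x_i),\nabla F(x_i))_i$ is at least $c\,\mathrm{Id}$, whatever the number of points.

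Tile $\R^n$ by unit cubes. The domain $D$ meets all cubes of a self-avoiding chain of $\lfloor cR\rfloor$ touching cubes starting at the origin. From this chain we extract $N=\lfloor c'R\rfloor$ cubes $q$, at mutual distances at least $d_0>2$, whose unit neighborhoods $q^+$ satisfy $|D\cap q^+|\le A/N$. At most $C^N$ families of cubes can arise in this way.

Fix such a family and put $H=N^{1/(2n(n+1))}$ and $\delta=N^{-1/n}$. The seminorm $(\sum_q\|F\|^2_{C^2(q^+)})^{1/2}$ has mean at most $C\sqrt N$. By the Sobolev inequality it is bounded by $C$ on the unit ball of $\HH$. So, with probability at least $1-e^{-cH^2N}$, at least $N/2$ of the cubes satisfy $\|F\|_{C^2(q^+)}\le H$.

In such a cube, a point $x\in D\cap q$ has $\m(F)(x)\le CH\delta$. Otherwise, by Taylor's formula, $D\cap q^+$ would contain a ball or a cone of volume larger than $A/N$. The same bound then holds at a point of a $\delta$-net of $q$. A union bound over the cubes and the net points shows that the total probability is at most
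\[
C^N\Big(e^{-cH^2N}+\big(\delta^{-n}(H\delta)^{n+1}\big)^{N/2}\Big)\le e^{-cN\log N},
\]
which is negligible.
\end{proof}

\section{Preliminary lemmas on the Helmholtz equation}\label{s:helm}

This section is deterministic. We identify $\R^2$ with $\C$ and take $\kappa\in[\frac12,1]$. A \emph{planar solution} is a function $h\colon\C\to\C$ with $\Delta h+\kappa^2h=0$. All constants are independent of $\kappa$.

\subsection{Products of localized solutions}

\begin{lemma}\label{l:split}
Let $u,v$ be entire functions that are $O(e^{|z|})$, and let $z_0\in\C$. There is a smooth function $\G(z,z')$, which is a planar solution in each variable, such that $\G(z,z)=u(z)\overline{v(z)}$ and
\[
|\G(z,z')|\le e^{3|\gamma|+3|\gamma'|}\,\max_\gamma|u|\,\max_{\gamma'}|v|
\]
for all paths $\gamma$ from $z_0$ to $z$ and $\gamma'$ from $z_0$ to $z'$. Here $|\gamma|$ is the length of $\gamma$.
\end{lemma}

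\begin{proof}
We may take $z_0=0$. Put $v^*(w)=\overline{v(\bar w)}$, and let $I$ be the primitive vanishing at $0$. The Borel transform $\hat u(a)=\sum_ju^{(j)}(0)a^{-j-1}$ converges for $|a|>1$, and
\[
I^ju(z)=\frac1{2\pi i}\oint_{|a|=3}\hat u(a)a^{-j}e^{az}\,da,\qquad |I^ju(z)|\le\frac{|\gamma|^j}{j!}\max_\gamma|u|.
\]
For $|a|,|b|\ge2$ let $\sigma=\frac12\big(1+\sqrt{1+\kappa^2/(ab)}\big)$. This is a holomorphic function of $(1/a,1/b)$, with $|\sigma|\ge\frac12$ and $4\sigma(\sigma-1)ab=\kappa^2$. Define
\[
\G(z,z')=\frac1{(2\pi i)^2}\oint_{|a|=3}\oint_{|b|=3}\hat u(a)\,\widehat{v^*}(b)\;e^{\sigma az+(1-\sigma)b\bar z}\;e^{(1-\sigma)az'+\sigma b\bar z'}\,db\,da .
\]
Since $\Delta=4\partial\bar\partial$, both exponentials are planar solutions. Their product is $e^{az+b\bar z'}\Phi$, where
\[
\Phi=\exp\big((\sigma-1)a(z-z')+(\sigma-1)b(\bar z'-\bar z)\big).
\]
For $z=z'$ we have $\Phi=1$, and so $\G(z,z)=u(z)v^*(\bar z)$.

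The functions $(\sigma-1)a=\kappa^2/(4\sigma b)$ and $(\sigma-1)b=\kappa^2/(4\sigma a)$ are holomorphic in $(1/a,1/b)$ and bounded by $\frac14$. By Cauchy's estimates, $\Phi=\sum_{j,l\ge0}\Phi_{jl}(z,z')a^{-j}b^{-l}$ with $|\Phi_{jl}|\le2^{j+l}e^{|z|+|z'|}$. Therefore $\G(z,z')=\sum\Phi_{jl}\,I^ju(z)\,I^lv^*(\bar z')$, and the bound follows by summation.
\end{proof}

\subsection{Interpolation at clustered points}

\begin{proposition}\label{p:interp}
Let $N\ge2$ and $R\ge2$. Let $Z_0,Z_1\subset\{|z|\le R\}$ have at most $N$ points in total, with $\dist(Z_0,Z_1)\ge R/N$. Let $h$ be a planar solution with $|h|\le1$ on the $(R/N)$-neighborhood of $Z_1$. Then there is a planar solution $\tilde h$ such that $\tilde h$ vanishes to order $N$ on $Z_0$, $\tilde h-h$ vanishes to order $N$ on $Z_1$, and
\[
|\tilde h(z)|\le\exp(N^CR+|z|),
\]
where $C$ is an absolute constant.
\end{proposition}

No separation is assumed within $Z_0$ or within $Z_1$, and this is essential below. After a dilation we may assume $\kappa=1$ and $R\ge1$. In this subsection $P$ denotes quantities of the form $N^C$, with $C$ absolute, which may change from line to line. We use the solutions
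\[
e_\lambda(z)=\exp\tfrac12(\lambda z-\bar z/\lambda)=\sum_{m\in\mathbb Z}\lambda^mb_m(z),\qquad b_m(re^{i\theta})=J_m(r)e^{im\theta},
\]
where $\lambda\in\C\setminus\{0\}$ and $J_m$ is the Bessel function. For a non-empty set $Z\subset\{|z|\le R\}$ of at most $N$ points, put
\[
\mathcal L(Z)=\operatorname{span}\{\lambda\mapsto\lambda^me_\lambda(z):z\in Z,\ |m|\le N\},\qquad H_Z(\lambda)=\tfrac12\max_{z\in Z}\re(z\lambda).
\]
The spanning functions are linearly independent, as their behavior at infinity shows. For $\psi\in\mathcal L(Z)$ we set
\[
\psi^*(\lambda)=\max_{|\lambda'-\lambda|\le1/10}|\psi(\lambda')|,\qquad \|\psi\|=\max_{|\lambda|=1}\psi^*(\lambda).
\]

We first prove an inequality of Tur\'an type; compare \cite{Naz} for ordinary exponential polynomials. The proof uses the classical factorization of a differential operator by Wronskians \cite{Pol}, which was applied to counting zeros in \cite{VP}.

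\begin{lemma}\label{l:turan}
Let $\psi\in\mathcal L(Z)$. If the segment $[\lambda_1,\lambda_2]$ lies in $\{|\lambda|\ge\frac12\}$ and $T=2+|\lambda_2-\lambda_1|$, then
\[
\psi^*(\lambda_2)\le T^Pe^{PR+H_Z(\lambda_2-\lambda_1)}\,\psi^*(\lambda_1).
\]
\end{lemma}

\begin{proof}
List the spanning functions as $u_j=\lambda^{m_j}e_\lambda(z_j)$, $1\le j\le d$, where $d\le P$. The Wronskian $W_j=W(u_1,\dots,u_j)$ equals $\pi_j(\lambda)\prod_{i\le j}e_\lambda(z_i)$, where $\pi_j$ is a non-zero Laurent polynomial with exponents in $[-P,P]$. Put $W_0=\pi_0=1$ and
\[
w_j=\frac{W_j}{W_{j-1}}=e_\lambda(z_j)\frac{\pi_j}{\pi_{j-1}},\qquad \psi_j=\frac{W(u_1,\dots,u_j,\psi)}{W_j}.
\]
Then $\psi_0=\psi$, $\psi_d=0$ and
\begin{equation}\label{e:polya}
\psi_j=w_j\,(\psi_{j-1}/w_j)' .
\end{equation}
Indeed, both sides are obtained by applying to $\psi$ a monic operator of order $j$ that annihilates $u_1,\dots,u_j$.

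Let $X$ consist of $0$ and the zeros of all the $\pi_j$; it has at most $P$ points. Choose a circle centered at $\lambda_2$, of radius between $\frac1{10}$ and $\frac15$, at distance at least $1/P$ from $X$. By the maximum principle it suffices to bound $\psi$ at each point $\lambda$ of this circle. The rays from $\lambda$ that meet the disc $|\lambda'-\lambda_1|\le\frac1{20}$ fill an angle of at least $c/T$. One of them makes an angle of at least $1/(PT)$ with the direction of every point of $X$. So there is $\lambda'$ in that disc such that $[\lambda',\lambda]$ is at distance at least $1/(PT)$ from $X$. This segment lies in $\{|\zeta|\ge\frac3{10}\}$.

Let $\zeta',\zeta$ be points of $[\lambda',\lambda]$, in this order. For $x\in X$, the ratio $|\zeta-x|/|\zeta'-x|$ and its inverse are at most $PT^2$. Since $T\ge2$, this gives
\[
|w_j(\zeta)/w_j(\zeta')|\le T^Pe^{4R+H_Z(\zeta-\zeta')} .
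\]
By \eqref{e:polya},
\[
\psi_{j-1}(\zeta)=\frac{w_j(\zeta)}{w_j(\lambda')}\psi_{j-1}(\lambda')+\int_{\lambda'}^{\zeta}\frac{w_j(\zeta)}{w_j(\zeta')}\psi_j(\zeta')\,d\zeta' .
\]
As $H_Z$ is additive along the segment, downward induction on $j$ yields
\[
|\psi(\lambda)|\le T^Pe^{PR+H_Z(\lambda-\lambda')}\max_j|\psi_j(\lambda')|.
\]
On a disc of radius $1/(PT)$ about $\lambda'$ we have $|w_j'/w_j|\le PTR$. Then \eqref{e:polya} and Cauchy's estimates on $d$ nested discs give $|\psi_j(\lambda')|\le(PTR)^d\psi^*(\lambda_1)$. Finally, $H_Z(\lambda-\lambda')\le H_Z(\lambda_2-\lambda_1)+R$.
\end{proof}

Applying the lemma along a radius and along at most two chords of the unit circle, we obtain, for $|\lambda|\ge1$,
\begin{equation}\label{e:turan}
\psi^*(\lambda)\le(2|\lambda|)^Pe^{PR+H_Z(\lambda)}\|\psi\|,\qquad
\|\psi\|\le(2|\lambda|)^Pe^{PR+H_Z(-\lambda)}\psi^*(\lambda).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:interp}]
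Put $Z=Z_0\cup Z_1$. Let $\mathcal D$ be the space of linear combinations of derivatives of order at most $N$ at points of $Z$, regarded as functionals on planar solutions. For $\Theta\in\mathcal D$, the function $\psi_\Theta(\lambda)=\Theta(e_\lambda)$ belongs to $\mathcal L(Z)$. It determines $\Theta$, because every planar solution is a locally convergent series in the $b_m$.

\emph{Step 1: splitting along a line.} Suppose that $Z_-,Z_+\subset Z$ are separated by a strip of width $\delta\ge R/P$, and that $\psi=\psi_-+\psi_+$ with $\psi_\pm\in\mathcal L(Z_\pm)$. There is $\omega$ with $|\omega|=1$ and $H_{Z_-}(\omega)+H_{Z_+}(-\omega)\le-\delta/2$. Using \eqref{e:turan} at $\lambda=T\omega$, $T\ge1$, together with $\psi_+^*\le\psi^*+\psi_-^*$, we get
\[
\|\psi_+\|\le(2T)^Pe^{PR}\big(e^{TR}\|\psi\|+e^{-T\delta/2}\|\psi_-\|\big).
\]
If $T$ is a large enough power of $N$, the coefficient of $\|\psi_-\|$ is at most $\frac12$. Since $\|\psi_-\|\le\|\psi\|+\|\psi_+\|$, we conclude that $\|\psi_\pm\|\le e^{PR}\|\psi\|$.

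Let $r=\e R/N$, with $\e$ a small absolute constant. Cut the plane into rectangles of diameter at most $r$ by horizontal and vertical lines at distance at least $r/(20N)$ from $Z$. No rectangle meets both $Z_0$ and $Z_1$. Write $\Theta=\sum_q\Theta_q$, where $\Theta_q$ involves only the points in the rectangle $q$. Four successive splittings give
\[
\|\psi_{\Theta_q}\|\le e^{PR}\|\psi_\Theta\|.
\]

\emph{Step 2: one rectangle.} Assume $\|\psi_\Theta\|\le1$, and let $z_1\in Z_1\cap q$. Consider
\[
\phi(\lambda)=\frac{\psi_{\Theta_q}(\lambda)}{e_\lambda(z_1)}=\sum_m\phi_m\lambda^m,\qquad \phi_m=\Theta_q\big(b_m(\cdot-z_1)\big).
\]
For $|\lambda|\ge1$, \eqref{e:turan} gives $|\phi(\lambda)|\le(2|\lambda|)^Pe^{PR+r|\lambda|}$. This is at most $e^{PR+2r|\lambda|}$ with a larger $P$, because $r\ge\e/N$.

The involution $\psi(\lambda)\mapsto\overline{\psi(-1/\bar\lambda)}$ fixes every $e_\lambda(z)$ and preserves $\mathcal L(Z\cap q)$. By \eqref{e:turan}, it multiplies the norm by at most $e^{PR}$. Hence also $|\phi(\lambda)|\le e^{PR+2r/|\lambda|}$ for $|\lambda|\le1$. Cauchy's estimates now give, with the convention that the last factor is $1$ for $m=0$,
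\[
|\phi_m|\le e^{PR}(2er/|m|)^{|m|}.
\]

On the other hand $h=\sum a_mb_m(\cdot-z_1)$, where $a_m=(2\partial)^mh(z_1)$ and $a_{-m}=(-2\bar\partial)^mh(z_1)$ for $m\ge0$. The derivative estimates for the harmonic function $e^th(z)$ in a ball of radius $R/N$ give $|a_m|\le e^R(C|m|N/R)^{|m|}$. For $\e$ small enough, it follows that $|\Theta_q(h)|=|\sum a_m\phi_m|\le e^{PR}$.

\emph{Step 3: duality.} By Step 2, the linear functional $\psi_\Theta\mapsto\sum_{q\cap Z_1\ne\emptyset}\Theta_q(h)$ has norm at most $e^{PR}$. By the Hahn--Banach theorem it is represented by a complex measure $\beta$ on $\{\frac9{10}\le|\lambda|\le\frac{11}{10}\}$, of total variation at most $e^{PR}$. Put $\tilde h=\int e_\lambda\,\beta(d\lambda)$. Then $\Theta(\tilde h)=\int\psi_\Theta\,d\beta$ for all $\Theta\in\mathcal D$, which gives the interpolation conditions. The growth bound holds because $|e_\lambda(z)|\le e^{|z|}$ on this annulus.
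\end{proof}

\subsection{Approximation in the Cameron--Martin space}

\begin{lemma}\label{l:approx}
Let $\alpha=1$, and let $h$ solve $\Delta h+h=0$ in $\R^n$, with $|h(x)|\le Be^{10|x|}$. Let $h_{\le m}$ be the part of degree at most $m$ of its expansion in spherical harmonics. If $R\ge1$ and $m\ge CR$, then
\[
\|h_{\le m}\|_{\HH_\C}\le BC^m,\qquad \|h-h_{\le m}\|_{C^1(B_R)}\le B(CR/m)^m .
\]
\end{lemma}
\begin{proof}
Write $h(r\theta)=\sum_lj_l(r)Y_l(\theta)$, where $j_l(r)=r^{1-n/2}J_{l+n/2-1}(r)$ and $Y_l$ is a spherical harmonic of degree $l$. By the Funk--Hecke formula, the $l$-th term has norm $c_n\|Y_l\|_{L^2}$ in $\HH_\C$. For $l\ge1$, the power series and the product expansion of the Bessel function give
\[
|j_l(r)|\le(Cr/l)^l\quad(r>0),\qquad j_l(r)\ge(cr/l)^l\quad(0<r\le l/2).
\]
Taking $r=l/2$ we find $\|Y_l\|_{L^2}\le BC^l$, and hence $\|Y_l\|_{L^\infty}\le BC^l$. Both claims follow by summation and by interior gradient estimates.
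\end{proof}

\section{Lower bounds for the variations}\label{s:lower}

In this section $A$ is fixed, $g$ is tame and $D=D(g)$. Let $\Gamma$ be the part of $\partial D$ outside the singular balls. By Lemma \ref{l:area}, (T1) and (T2),
\begin{equation}\label{e:Tbound}
\Big|\int_E\Y G\,d\mu\Big|\le\|G\|_{C^1(E)}\times\begin{cases}e^{C\Lambda}&\text{if }E\subset\Gamma,\\ e^{CL}&\text{if }E\subset\partial D.\end{cases}
\end{equation}
The outer boundary $\Sigma$ is connected and has diameter at least $c$. Therefore, within any fixed distance of a given point of $\Sigma$, there is $y\in\Sigma$ at distance at least $1/L$ from the singular balls and from any fixed number of prescribed points. By Lemma \ref{l:area}, such a point satisfies
\begin{equation}\label{e:mass}
\mu\big(\Gamma\cap B(y,e^{-\Lambda})\big)\ge e^{-C\Lambda}.
\end{equation}

\subsection{The first variation, for $\alpha<1$}

\begin{proposition}\label{p:first}
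Let $\alpha<1$, and fix $J_0,N_0$. For any $x_1,\dots,x_{J_0}\in B_L$ there is a unit vector $h\in\HH$, vanishing at $0$ and to order $N_0$ at each $x_i$, such that $|d_gV(h)|\ge e^{-o(L)}$.
\end{proposition}
\begin{proof}
Let $\varphi(x)=\chi_0(x/R_L)\,|x|^2\prod_i|x-x_i|^{2N_0+2}$. Fix a unit vector $\theta$ and consider the entire function $\Phi(\zeta)=\int_{\partial D}e^{i\zeta\theta\cdot x}\varphi\,d\mu$. By \eqref{e:mass}, $\Phi(0)\ge e^{-C\Lambda}$. Since $\varphi\ge0$, we have $|\Phi|\le e^{2R_L}\Phi(0)$ on $\{|\zeta|\le2\}$.

Let $I$ be the middle third of $[\alpha,1]$. The two-constants theorem in $\{|\zeta|<2\}\setminus I$ provides $\zeta\in I$ with $|\Phi(\zeta)|\ge e^{-CR_L}\Phi(0)\ge e^{-o(L)}$. The function $e^{i\zeta\theta\cdot x}\varphi(x)$ has spectrum in $A_\alpha$ and norm at most $L^C$ in $\HH_\C$. We take for $h$ its normalized real or imaginary part.
\end{proof}

\subsection{The second variation, for $\alpha=1$}

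The symmetric form $d^2_gV$ is compact on $\HH$, since it is bounded in a local $C^1$ norm.

\begin{theorem}\label{t:second}
Let $\alpha=1$, and fix integers $k,k'\ge1$. If $W\subset\HH$ is a closed subspace of codimension at most $k'$, then the restriction of $d^2_gV$ to $W$ has at least $k$ eigenvalues, counted with multiplicity, of modulus at least $e^{-o(L)}$. The bound is uniform in $g$ and $W$.
\end{theorem}

\begin{proof}
Compressing a symmetric operator to $W$ changes it by an operator of rank at most $2k'$. After replacing $k$ by $k+2k'$, we may thus assume $W=\HH$. We shall construct solutions $H_a,H_a'$, $1\le a\le k$, for which the matrix $d_g^2V(H_a,H_b')$ is almost diagonal.

Let $R=\diam D$. The first Dirichlet eigenvalue of $D$ is $1$, so $\pi\le R\le2R_L$. Rotate the coordinates so that the projection of $\overline D$ on the first axis is an interval of length $R$. Write $x=(z,x')$ with $z=x_1+ix_2$ and $x'\in\R^{n-2}$; if $n=2$, there is no $x'$. Let $K\subset\{|z|\le R\}$ be the projection of $\overline D$ on the $z$-plane. Put
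\[
M=\lceil L/\ell^2\rceil,\qquad m=\lceil L/\sqrt\ell\rceil .
\]
We will use that $\ell^CR=o(\Lambda)$, that $\Lambda=o(M)$, and that $(CR/m)^m$ is negligible.

\subsubsection*{Step 1: peak polynomials}
Let $t_1<\dots<t_k$ divide the above interval into $k+1$ equal parts, and put $\vartheta=1/(20k)$. Let
\[
U=\{|\zeta|\le20\}\setminus\{|\re\zeta|<\vartheta,\ \im\zeta>0\}.
\]
By Runge's theorem there is a polynomial $p$, depending only on $k$, with $|p|\le\frac1{32}$ on $U$ and $|p(i)|\ge2$. The map $z\mapsto(z-t_a)/R+iy$ sends $K$ into $U$ for $y=-1$, and sends a point of $K$ to $i$ for some $y\in[0,2]$. By continuity there is $y_a\in[-1,2]$ such that
\[
p_a(z)=p\big((z-t_a)/R+iy_a\big)\quad\text{satisfies}\quad\max_K|p_a|=1 .
\]
Let $S_a$ be the preimage of $U$ under this map, for $y=y_a$. Then $|p_a|\le\frac1{32}$ on $S_a$, and
\[
\{|z|\le10R,\ |\re z-t_a|\ge\vartheta R\}\subset S_a\subset\{|z|\le23R\}.
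\]
Fix $\e_1\in(0,\vartheta)$ so small that $p_a$ varies by at most $\frac12$ on each disc of radius $\e_1R$ centered on $K$. Let $K^+$ be the union of these discs, so that $|p_a|\le2$ on $K^+$.

Every point of $S_a$ is joined to $z_0=-5R$ by a path in $S_a$ of length at most $CR$. Since $K$ is connected and meets $S_a$, a chain through an $(\e_1R/3)$-net of $K$ shows that every point of $K^+$ is joined to $z_0$ by such a path in $K^+\cup S_a$.

\subsubsection*{Step 2: a lower bound at each peak}
Discard the singular balls that miss $\partial D$, and let $Z\subset\{|z|\le2R\}$ be the projection of the remaining centers. For each $a$, the interval $[2\vartheta R,3\vartheta R]$ contains an open subinterval of length $\vartheta R/(J+1)$ that contains none of the numbers $|\re z-t_a|$, $z\in Z$. This gap divides the singular balls into those \emph{near} $t_a$ and those \emph{far} from $t_a$. Since the $t_a$ are at least $10\vartheta R$ apart, a ball is near at most one of them.

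Let $\Gamma_a\supset\Gamma$ be the part of $\partial D$ outside the balls far from $t_a$, and put $\mathcal T_a(G)=\int_{\Gamma_a}\Y G\,d\mu$. The function $x\mapsto|p_a(z)|$ is subharmonic, so it equals $1$ at some point of $\Sigma$. With $\chi(x)=\chi_0(x/R)$, formulae \eqref{e:sign} and \eqref{e:mass} give
\[
-\mathcal T_a\big(g\chi|p_a|^{2M}\big)=\int_{\Gamma_a}\chi|p_a|^{2M}\,d\mu\ge4^{-M}e^{-C\Lambda}.
\]
The Fourier transform of $g\chi$ is supported in $\overline{B_{3/2}}$ and bounded by $L^C$. By Fourier inversion there is $\xi=(\xi_0,\xi')\in\C\times\R^{n-2}$, depending on $a$, with $|\xi|\le\frac32$ and
\begin{equation}\label{e:signal}
\big|\mathcal T_a\big(e^{i\xi\cdot x}|p_a|^{2M}\big)\big|\ge4^{-M}e^{-C\Lambda}.
\end{equation}

\subsubsection*{Step 3: localized solutions}
Fix $a$ and let $\kappa^2=1-|\xi'|^2/4$, so that $\kappa\in[\frac12,1]$. If $h$ is a planar solution, then $h^\sharp(x)=e^{i\xi'\cdot x'/2}h(z)$ solves $\Delta h^\sharp+h^\sharp=0$ in $\R^n$. Apply Lemma \ref{l:split} to $u=p_a^Me^{i\bar\xi_0z/2}$ and $v=p_a^Me^{-i\bar\xi_0z/2}$. We obtain $\G$ with
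\[
e^{i\xi\cdot x}|p_a(z)|^{2M}=e^{i\xi'\cdot x'}\G(z,z),\qquad |\G(z,z')|\le\omega(z)\omega(z'),
\]
where, for a suitable constant $C_1$,
\[
\omega(z)=\begin{cases}e^\Lambda32^{-M}&\text{on }S_a,\\ e^\Lambda2^M&\text{on }K^+\setminus S_a,\\ e^{C_1L/\ell+5|z|}&\text{elsewhere.}\end{cases}
\]
The first two bounds come from the paths of Step 1. The third comes from straight paths and the inequality $(C+C|z|)^{CM}\le e^{C'L/\ell+|z|}$. Note that the third expression majorizes $\omega$ everywhere.

Let $\G_m$ be obtained from $\G$ by keeping the angular Fourier modes of order at most $m$ in the variable $z$. By Lemma \ref{l:approx} in dimension two, after a dilation by $\kappa$, the quantity $|\G-\G_m|/\omega(z')$ is negligible for $|z|\le30R$. For larger $|z|$ the weight is radial, so $|\G_m|\le(2m+1)\omega(z)\omega(z')$. Hence $|\G_m|\le L\,\omega(z)\omega(z')$ everywhere. By interior estimates in both variables, $(\G-\G_m)(z,z)$ is negligible in $C^1(\partial D)$.

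The functions $\G_m(\cdot,z')$ lie in a space of planar solutions of dimension $2m+1\le L$, which we equip with the norm $\sup|h|/\omega$. By Auerbach's lemma this space has a basis of unit vectors whose coordinate functionals have norm $1$. Expanding in this basis, we write $\G_m/L$ as a sum of at most $L$ products $h(z)h'(z')$ of planar solutions bounded by $\omega$. By \eqref{e:Tbound} and \eqref{e:signal}, one of these pairs, which we call $h_a,h_a'$, satisfies
\begin{equation}\label{e:pair}
|h_a|,\,|h_a'|\le\omega,\qquad \big|\mathcal T_a\big(h_a^\sharp\,(h_a')^\sharp\big)\big|\ge4^{-M}e^{-C\Lambda}.
\end{equation}

\subsubsection*{Step 4: removing the singular balls}
The factor $32^{-M}$ does not compensate for the factor $e^{CL}$ in \eqref{e:Tbound}, so the far balls need a correction. Apply Proposition \ref{p:interp} to $h_a$, with radius $2R$ and $N=J^4$. Take for $Z_0$ and $Z_1$ the projected centers of the near and of the far balls, respectively. These sets are at distance at least $\vartheta R/(J+1)\ge2R/N$, and the $(2R/N)$-neighborhood of $Z_1$ lies in $S_a$. Since $N^CR=o(\Lambda)$, we get $\tilde h_a$ with
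\[
|\tilde h_a(z)|\le32^{-M}e^{2\Lambda+|z|}.
\]
Put $H_a=(h_a-\tilde h_a)^\sharp$, and define $H_a'$ from $h_a'$ in the same way.

Suppose that a planar solution is bounded by $e^{CL/\ell}$ on a disc of radius $2$ and vanishes to order $N$ at its center. Then its $C^1$ norm on the concentric disc of radius $\rho$ is at most $e^{CL/\ell}(C\rho)^N$. This is negligible, because $\rho^N=e^{-J\Lambda}\le e^{-L\ell}$. Together with interior gradient estimates, this gives the following properties of $H_a$, and likewise of $H_a'$.
\begin{enumerate}[(a)]
\item $H_a$ is negligible in $C^1$ on the far balls, and $H_a-h_a^\sharp$ is negligible in $C^1$ on the near balls.
\item On $\partial D$ one has $\m(H_a)+\m(h_a^\sharp)\le2^Me^{C\Lambda}$ and $\m(H_a-h_a^\sharp)\le32^{-M}e^{C\Lambda}$.
\item On $\partial D\cap\{|x_1-t_a|\ge2\vartheta R\}$ one has $\m(H_a)\le32^{-M}e^{C\Lambda}$.
\end{enumerate}

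\subsubsection*{Step 5: conclusion}
Let $a\ne b$. Every singular ball is far from $t_a$ or from $t_b$. By (a), (b) and \eqref{e:Tbound}, these balls contribute a negligible amount to $d^2_gV(H_a,H_b')$. At every point of $\Gamma$, property (c) applies to one of the two factors. Therefore
\[
|d_g^2V(H_a,H_b')|\le16^{-M}e^{C\Lambda}\qquad(a\ne b).
\]
For $a=b$, the far balls again contribute a negligible amount. By (a) on the near balls and (b) on $\Gamma$, the difference between $\mathcal T_a(H_aH_a')$ and $\mathcal T_a(h_a^\sharp(h_a')^\sharp)$ is at most $16^{-M}e^{C\Lambda}$. Since $\Lambda=o(M)$, \eqref{e:pair} gives
\[
|d_g^2V(H_a,H_a')|\ge4^{-M}e^{-C\Lambda}.
\]
So the smallest singular value of the matrix $(d_g^2V(H_a,H_b'))_{a,b\le k}$ is at least $5^{-M}$.

All the functions $H_a,H_a'$ are bounded by $e^{CL/\ell+5|x|}$. By Lemma \ref{l:approx} and \eqref{e:Tbound}, replacing them by their parts of degree at most $m$ changes the matrix by a negligible amount. These parts have norm at most $e^{Cm}$ in $\HH_\C$. Hence the $k$-th singular value of $d_g^2V$ is at least $5^{-M}e^{-Cm}=e^{-o(L)}$. The form is real and symmetric, so its singular values are the moduli of its eigenvalues.
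\end{proof}

\section{Smoothness of the law}\label{s:smooth}

\begin{theorem}\label{t:decay}
For every $\varphi\in C_c^\infty(0,\infty)$ and every integer $Q\ge1$,
\[
\E\big[\varphi(V(F))\,e^{isV(F)}\big]=O(s^{-Q})\qquad(s\to+\infty),
\]
where the integrand is $0$ when $V(F)=\infty$.
\end{theorem}

\begin{proof}
Put $L=\log s$. The proof has four steps.

\subsubsection*{Step 1: parameters and decomposition}
Let $(q,k)=(1,1)$ if $\alpha<1$, and $(q,k)=(2,20Q)$ if $\alpha=1$. Put
\[
r=20Q+1,\qquad \beta=\frac1{20(r+3)},\qquad \eta=s^{-2/(2q+1)} .
\]
Then $s\eta^q\ge s^{1/5}$ and $s\eta^{q+1}\le s^{-1/5}$. Fix $A\ge Q+1$ with $\operatorname{supp}\varphi\subset[2/A,A]$. Fix an integer $J_0\ge(Q+2)/\beta$, and then $\gamma\in(0,\beta)$ small. By Lemma \ref{l:few}, with probability $1-O(s^{-Q})$,
\begin{equation}\label{e:cover2}
B_L\cap\{\m(F)\le4s^{-\beta}\}\subset\bigcup_{i\le J_0}B(x_i,s^{-\gamma})\quad\text{for some }x_i\in B_L .
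\end{equation}
Finally, fix an integer $N_0$ with $\gamma(N_0-r-3)\ge2A(r+3)+1$.

Let $F_1,F_2$ be independent copies of $F$, and let $\tilde F=F_1+\eta F_2$. This field has the law of $\sqrt{1+\eta^2}\,F$, so $V(\tilde F)$ has the law of $V(F)$. Choose points $x_i\in B_L$, as measurable functions of $F_1$, so that \eqref{e:cover2} holds for $F_1$ whenever this is possible. Let $\mathcal B$ be the union of the corresponding balls.

Let $W\subset\HH$ be the space of functions that vanish at $0$ and vanish to order $N_0$ at each $x_i$. Its codimension is bounded. Conditionally on $F_1$, decompose $F_2=F_W+F_\perp$ into independent Gaussian fields with Cameron--Martin spaces $W$ and $W^\perp$. Set
\[
g=F_1+\eta F_\perp,\qquad\text{so that}\qquad \tilde F=g+\eta F_W .
\]

\subsubsection*{Step 2: perturbations that preserve the topology}
Let $\U$ be the set of smooth real $u$ that satisfy the vanishing conditions defining $W$ and the bound $\|u\|_{C^{N_0+1}(B_{2L})}\le L^3$. By Taylor's formula,
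\[
\|u\|_{C^{r+3}(\mathcal B)}\le s^{-2A(r+3)}\qquad(u\in\U).
\]
Suppose that a function $g_0$ satisfies $g_0(0)\ne0$, $\|g_0\|_{C^{r+4}(B_{2L})}\le CL^2$ and
\begin{equation}\label{e:g0}
D(g_0)\subset B_{R_L},\qquad \m(g_0)\ge s^{-A}\text{ on }B_L,\qquad \m(g_0)\ge2s^{-\beta}\text{ on }B_L\setminus\mathcal B .
\end{equation}
Then $\m(\eta u)\le\m(g_0)/4$ on $B_L$ for every $u\in\U$, so Lemma \ref{l:stab} applies. Using Lemma \ref{l:area} separately inside and outside $\mathcal B$, we obtain
\begin{equation}\label{e:deriv}
|d^j_{g_0+\eta u}V(u_1,\dots,u_j)|\le L^Cs^{1/10}\qquad(1\le j\le r+3,\ \ u,u_1,\dots,u_j\in\U).
\end{equation}

\subsubsection*{Step 3: reduction to tame functions}
Let $\mathcal E$ be the event that $g$ is tame and satisfies \eqref{e:g0}. It depends only on $(F_1,F_\perp)$. We claim that
\begin{equation}\label{e:claim}
\PP\big(\{\varphi(V(\tilde F))\ne0\}\setminus\mathcal E\big)=O(s^{-Q}).
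\end{equation}
Indeed, outside an event of probability $O(s^{-Q})$, all of the following hold:
\begin{itemize}
\item $F_1$ satisfies the bound in \eqref{e:growth}, as well as \eqref{e:cover} and \eqref{e:cover2};
\item $\|F_\perp\|_\HH\le L$ and $F_W\in\U$;
\item $\m(\tilde F)\ge2s^{-A}$ on $B_L$, by Lemma \ref{l:few} with $N=1$;
\item if $V(\tilde F)\le A$, then $D(\tilde F)\subset B_{R_L/2}$, by Proposition \ref{p:diam}.
\end{itemize}
Assume in addition that $\varphi(V(\tilde F))\ne0$. Both $g$ and $\tilde F$ are within $C\eta L^3$ of $F_1$ in $C^1(B_L)$, and $\eta L^3$ is much smaller than $s^{-\beta}$ and $e^{-\Lambda}$. Hence $g$ satisfies (T1) and the last condition of \eqref{e:g0}, while $\tilde F$ satisfies all of \eqref{e:g0}. Moreover, $g$ is moderate.

Now apply Step 2 with $g_0=\tilde F$ and $u=-F_W$. It shows that $g$ is regular, that $\m(g)\ge s^{-A}$ on $B_L$, that $D(g)\subset B_{R_L/2+1}$, and that $|V(g)-V(\tilde F)|\le\eta L^Cs^{1/10}=o(1)$. Thus $\mathcal E$ holds, which proves \eqref{e:claim}.

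\subsubsection*{Step 4: the oscillatory integral}
Fix a value of $(F_1,F_\perp)$ in $\mathcal E$. If $\alpha<1$, Proposition \ref{p:first} gives a unit vector $v_1\in W$ such that $\lambda_1=d_gV(v_1)$ satisfies $|\lambda_1|\ge s^{-1/10}$. If $\alpha=1$, Theorem \ref{t:second} gives orthonormal eigenvectors $v_1,\dots,v_k$ of $d_g^2V|_W$, with eigenvalues $|\lambda_i|\ge s^{-1/10}$.

Write $F_W=F'+\sum_{i\le k}y_iv_i$, where $y$ is a standard Gaussian vector independent of $F'$. By \eqref{e:growth} and Anderson's inequality, $F'\in\frac12\U$ with probability $1-O(s^{-Q})$. Fix such an $F'$. Then $u(y)=F'+\sum y_iv_i$ belongs to $\U$ for $|y|\le2L$. Taylor's formula of order $q$ gives
\[
V(g+\eta u(y))=\mathcal P(y)+\frac{\eta^q}{q!}\sum_{i\le k}\lambda_iy_i^q+\mathcal R(y),
\]
where $\mathcal P$ is a real polynomial of degree less than $q$ and
\[
\mathcal R(y)=\frac{\eta^{q+1}}{q!}\int_0^1(1-\tau)^q\,d^{q+1}_{g+\tau\eta u(y)}V\big(u(y),\dots,u(y)\big)\,d\tau .
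\]
By \eqref{e:deriv}, the derivatives of orders $1,\dots,r$ of $s\mathcal R(y)$ and of $V(g+\eta u(y))$ are bounded by $1$ on $\{|y|\le2L\}$.

Take a smooth cutoff $\chi$ on $\R^k$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Up to an error $O(e^{-cL^2})$, the expectation over $y$ equals
\begin{equation}\label{e:osc}
\int_{\R^k}\exp\Big(is\mathcal P(y)+\frac{is\eta^q}{q!}\sum_i\lambda_iy_i^q\Big)\,a(y)\,dy,
\end{equation}
where
\[
a(y)=(2\pi)^{-k/2}e^{-|y|^2/2}\,\chi(y/L)\,\varphi\big(V(g+\eta u(y))\big)\,e^{is\mathcal R(y)} .
\]
The derivatives of $a$ of order at most $r$ are bounded in $L^1$.

If $q=1$, then $r$ integrations by parts bound \eqref{e:osc} by $C|s\eta\lambda_1|^{-r}\le Cs^{-Q}$. If $q=2$, then $\|\hat a\|_{L^1}\le C$, because $r=k+1$. The Fourier transform of the oscillating factor has constant modulus $C\prod_i|s\eta^2\lambda_i|^{-1/2}$. By Parseval's identity, \eqref{e:osc} is at most $Cs^{-k/20}=Cs^{-Q}$. Together with \eqref{e:claim}, this proves the theorem.
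\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, points {\rm(i)} and {\rm(ii)}]
By Theorem \ref{t:decay} and complex conjugation, the law of $V(F)$ multiplied by any real $\varphi\in C_c^\infty(0,\infty)$ has a rapidly decreasing Fourier transform. This proves (i).

Let $D_x$ be the nodal domain of $F$ containing $x$. Then
\[
\NN(F;t,R)=\int_{B_R}\frac{1_{\{D_x\subset B_R,\ |D_x|\le t\}}}{|D_x|}\,dx .
\]
For $x\in B_{R-r}$, the condition $D_x\subset B_R$ is implied by $D_x\subset B(x,r)$. Take expectations, use stationarity, and let first $R$ and then $r$ tend to infinity. By \eqref{e:defPsi} and the last assertion of Proposition \ref{p:diam},
\begin{equation}\label{e:bias}
c_{n,\alpha}\Psi(t)=\E\Big[\frac{1_{\{V(F)\le t\}}}{V(F)}\Big]=\int_0^t\frac{f_V(\tau)}{\tau}\,d\tau .
\end{equation}
This proves (ii). The same computation applies to $t=\infty$, with $\Psi(\infty)=1$.
\end{proof}

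\section{Positivity of the density}\label{s:pos}

\begin{lemma}\label{l:model}
For every $t>t_*$ there are an open ellipsoid $\Omega\ni0$ of volume $t$, and real functions $u,h$ defined near $\overline\Omega$, with the following properties. Both functions are $C^2$ limits of elements of $\HH$ on a neighborhood of $\overline\Omega$. Moreover,
\[
u>0\text{ in }\Omega,\qquad u=0\text{ and }\nabla u\ne0\text{ on }\partial\Omega,\qquad \int_{\partial\Omega}\frac{h}{|\nabla u|}\,dS>0 .
\]
\end{lemma}

\begin{proof}
If $\alpha<1$, then $\HH$ is dense in $C^2$ of any closed ball. Indeed, a compactly supported distribution whose Fourier transform vanishes on $A_\alpha$ is zero. We may therefore take $\Omega=B_r$, $u=r^2-|x|^2$ and $h=1$.

Let $\alpha=1$. Dilate the ellipsoid with semi-axes $(a,1,\dots,1)$, $a>1$, so that its first Dirichlet eigenvalue is $1$. Its volume is continuous in $a$. It tends to $t_*$ as $a\to1$ and to infinity as $a\to\infty$. Choose $a$ for which the volume is $t$, and let $u$ be the positive first eigenfunction. By Hopf's lemma, $\nabla u\ne0$ on $\partial\Omega$.

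Serrin's theorem \cite{Ser} states that a smooth bounded domain is a ball if it carries a positive solution of $\Delta u+u=0$ with zero boundary values and constant normal derivative. So $|\nabla u|$ is not constant on $\partial\Omega$. Choose $b\in\R$ such that $\psi=|\nabla u|^{-1}-b|\nabla u|$ is orthogonal to $|\nabla u|$ in $L^2(\partial\Omega)$. Then $\psi\neq0$. By the Fredholm alternative there is a solution of $\Delta h+h=0$ in $\Omega$ with $h=\psi$ on $\partial\Omega$, and
\[
\int_{\partial\Omega}\frac{h}{|\nabla u|}\,dS=\int_{\partial\Omega}\psi^2\,dS>0 .
\]
The boundary and the boundary data are analytic, so $u$ and $h$ extend as solutions to a larger ellipsoid \cite{MN}. On a convex open set, every solution is a locally uniform limit, with all derivatives, of solutions in $\R^n$ \cite{Mal}. The partial sums of the spherical harmonic expansions of the latter belong to $\HH$.
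\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, point {\rm(iii)}]
Let $u,h$ be as in Lemma \ref{l:model}. For functions close to $u$, the functional $V$ depends only on the restriction to a neighborhood of $\overline\Omega$. Approximating $h$ and normalizing, we find a unit vector $v\in\HH$ with $d_uV(v)>0$.

By Lemma \ref{l:var} and continuity, there are $\e,c>0$ and a $C^2$ neighborhood $\mathcal O$ of $u$ with the following property. For every $g\in\mathcal O$, the map $\tau\mapsto V(g+\tau v)$ has derivative in $[c,1/c]$ on $[-\e,\e]$, and its range contains $[t-c,t+c]$.

Since $u$ is a limit of elements of $\HH$, we have $\PP\{F\in\mathcal O\}>0$. Write $F=F'+yv$, where $y$ is a standard Gaussian variable independent of $F'$. By Fubini's theorem, $\PP\{F'+y_0v\in\mathcal O\}>0$ for some $y_0\in\R$. On this event, for $\delta\le c$, the values $y\in[y_0-\e,y_0+\e]$ with $|V(F'+yv)-t|\le\delta$ fill an interval of length at least $2c\delta$. Thus $\PP\{|V(F)-t|\le\delta\}\ge c'\delta$ for all small $\delta$. Since $f_V$ is continuous, $f_V(t)>0$.
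\end{proof}

\appendix
\section{Proof of Lemma \ref{l:cov}}\label{a:cov}

Let $(A_j,B_j)\in\R\times\R^n$, $j\le N$, form a unit vector. The variance of $\sum_j(A_jF(x_j)+B_j\cdot\nabla F(x_j))$ equals $\int|G|^2d\nu$, where
\[
G(\xi)=\sum_j(A_j+iB_j\cdot\xi)e^{i\xi\cdot x_j}.
\]
The function $G$ is $CL^2$-Lipschitz on $\overline{B_1}$. So it suffices, for every $\alpha$, to find a point of the unit sphere where $|G|\ge(r/L)^{CN^2}$.

With positive probability, the projection on a uniformly random plane multiplies the length of each of the vectors $x_i-x_j$ and $B_j$ by at least $c/N^2$. Fix such a plane and identify it with $\C$. Let $z_j$ be the projection of $x_j$, and parametrize the unit circle of the plane by $\lambda$. On this circle, $\lambda G$ coincides with
\[
\psi(\lambda)=\sum_{j\le N}\sum_{l=0}^2c_{jl}u_{jl}(\lambda),\qquad u_{jl}(\lambda)=\lambda^le^{a_j\lambda+b_j/\lambda},
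\]
where $a_j=i\bar z_j/2$ and $b_j=iz_j/2$. Here $\max|c_{jl}|\ge c/N^3$ and $|a_i-a_j|\ge cr/N^2$ for $i\ne j$.

The Wronskian of the $3N$ functions $u_{jl}$ equals $\pi(\lambda)\prod_je^{3(a_j\lambda+b_j/\lambda)}$, where $\pi$ is a Laurent polynomial. To compute $\pi(\lambda_0)$ we may replace $\lambda^l$ by $(\lambda-\lambda_0)^l$. It follows that, as $\lambda_0\to\infty$, $\pi(\lambda_0)$ tends to the Wronskian at $0$ of the functions $t^le^{a_jt}$. This is a confluent Vandermonde determinant, of modulus $2^N\prod_{i<j}|a_i-a_j|^9$. By the maximum principle in $\{|\lambda|\ge1\}\cup\{\infty\}$, there is $\lambda_1$ with $|\lambda_1|=1$ and $|\pi(\lambda_1)|\ge(r/L)^{CN^2}$.

At $\lambda_1$ the exponentials have modulus $1$, and the entries of the Wronskian matrix are at most $L^{CN}$. By Cramer's rule, $|\psi^{(l)}(\lambda_1)|\ge(r/L)^{CN^2}$ for some $l<3N$. By Cauchy's estimate, the same bound, with a larger $C$, holds for $|\psi|$ at some point of the annulus $|\log|\lambda||\le1/L$. On the annulus $|\log|\lambda||\le2/L$ we have $|\psi|\le CN$. Hadamard's three-circles theorem now gives $\max_{|\lambda|=1}|\psi|\ge(r/L)^{CN^2}$, as required. \qed

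\end{document}
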